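\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bK}{\overline{\mathcal{K}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\fh}{fh}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\cl}{cl}
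\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Emb}{Emb}

\title{A rational Kontsevich integral of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\footnotesize
We extend the Kontsevich integral to a cohomology class of every dimension on the space of long knots, and we evaluate it on all cycles. Three formulas, for rotation, Fox--Hatcher rolling and splicing, reduce every value to the ordinary Kontsevich integral. It follows that all periods are rational, which extends the theorem of Le and Murakami. For this integral we also prove, in every order, Mortier's conjecture on the realization of Vassiliev classes. Mortier's own formula in order $1$ has to be replaced, as it does not vanish on a certain contractible loop.
\end{abstract}

\tableofcontents
\bigskip

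Two theorems account for much of the usefulness of the Kontsevich integral. It realizes every Vassiliev invariant \cite{Ko,BN}, and although it is made of iterated integrals of logarithmic forms, its coefficients are rational \cite{LM1}. Vassiliev's theory \cite{Va} also produces cohomology classes of positive dimension on the space $\K$ of long knots in $\R^3$, and one may ask for an integral with the same two properties there. As in \cite{M1}, the dimension of a class is called its \emph{order}, and its complexity is called its \emph{degree}.

Mortier \cite{M1} constructed an integral of order $1$ on paths of Morse knots, proposed an extension to all long knots, and conjectured that it realizes every Vassiliev $1$-cocycle. Moriya \cite{Mo} has since proved that Vassiliev's spectral sequence degenerates over $\Q$. Mortier \cite{M2} used this to find new principal parts in degrees $4$ and $5$, leaving the conjecture open. Kanou and Sakai \cite{KS} evaluated a configuration space integral of degree $3$ on the Fox--Hatcher loop, and Zhang \cite{Zh} studied such pairings for combinatorial cocycles.

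We construct classes $\hat Z^k\in H^k(\K;\A^k\otimes\C)$ for all $k\ge0$, where $\A^k$ is the rational vector space dual to Vassiliev's principal parts of order $k$. They are integrals of the forms used by Kontsevich and Mortier, and $\hat Z^0$ is the Kontsevich integral. We prove the following.
\begin{itemize}
\item The value of $\hat Z^k$ on every rational cycle is obtained from ordinary Kontsevich integrals by explicit operations on diagrams, and it is rational (Theorem~\ref{thm:main}).
\item The statement of \cite[Conjecture 5.2]{M1} holds for $\hat Z^k$, for all $k$ (Theorem~\ref{thm:vass}).
\end{itemize}
A new construction is needed even for $k=1$. Contrary to \cite[Theorem 4.1]{M1}, the extension proposed there is not a cocycle on $\K$ (Proposition~\ref{prop:hump}).

Our method is to integrate only over arcs that go upward, where nothing diverges, and to glue the results. The gluing comes from embedding calculus \cite{We,Si}. The view of the Kontsevich integrand as a propagator concentrated on horizontal directions is found in Poirier's work \cite{Po}. We also borrow a cabling argument from Bar-Natan, Le and Thurston \cite{BLT}, Goussarov's variations of a knot \cite{Go}, and Sakai's Batalin--Vilkovisky operator on diagrams \cite{Sa}. The topological input is the description of $\K$ by Hatcher and Budney \cite{Ha,Bu2}.

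Section~\ref{sec:back} collects the diagrams, knot spaces and classical results that we use. Section~\ref{sec:mon} defines the integral on monotone arcs, and Section~\ref{sec:all} extends it to all knots. Section~\ref{sec:eval} contains the evaluation and rationality theorem, and Section~\ref{sec:vass} the comparison with Vassiliev's classes. Section~\ref{sec:open} states two problems that we leave open. The counterexample is in the appendix.

\section{Background}\label{sec:back}

We write $\R^3=\C_z\times\R_t$. Homology has rational coefficients. A sign $\pm$ depends only on gradings and orientation conventions.

\subsection{Forests and weight systems}

For a finite set $S$, let $G(S)$ be the rational cohomology ring of the space of injections $S\to\R^3$. It is generated by classes $g_{ij}$ of dimension $2$, subject to
\[
g_{ii}=0,\qquad g_{ji}=-g_{ij},\qquad g_{ij}^2=0,\qquad g_{ij}g_{jk}+g_{jk}g_{ki}+g_{ki}g_{ij}=0 .
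\]
The last relation is Arnold's. The non-zero monomials are the forests on $S$, and a map of sets induces a map of rings.

Let $X_p$ be a union of $p$ oriented intervals. Let $W^0(X_p)$ be the sum of the spaces $G(S)$ over the isotopy classes of finite subsets $S$ of its interior. For $p=1$ the differential on $G(n)$ is $\partial=\sum_{i=0}^n(-1)^i\partial_i$. For $0<i<n$ the map $\partial_i$ merges the vertices $i$ and $i+1$. The maps $\partial_0$ and $\partial_n$ delete the first and the last vertex, sending the edges at that vertex to $0$. For general $p$ we take the total differential. A forest with $m$ edges and $n$ vertices has degree $m$ and order $2m-n$. Cycles are called \emph{weight systems}. Forests without isolated vertices span the normalized subcomplex, which has the same homology.

Let $\HH^k(p)$ be the dual of the homology in order $k$, and put $\HH=\HH(1)$. Its elements are series graded by the degree. Limits and tensor products with $\C$ are taken degree by degree. The space $\HH^0(p)$ consists of chord diagrams modulo $4$T, and $\Theta\in\HH^0$ is the diagram with one chord. Diagrams can be stacked, giving a product, or juxtaposed, giving $\otimes$. The homomorphism $\Delta^p$ replaces the first strand by $p$ copies and sums over all lifts of the vertices.

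\begin{lemma}\label{lem:central}
For $x\in\HH$, the element $\Delta^px\otimes1$ of $\HH(p+q)$ commutes with $\HH^0(p)\otimes1$ and with $\Delta^p\HH^0(1+q)$.
\end{lemma}

\begin{proof}
The duals of the $G(n)$ form the Poisson operad \cite{Co}. By the Eilenberg--Zilber theorem, $\HH(p)$ is the cohomology algebra of the natural Hochschild cochains $C^*(B,A)$, where $A$ is a Poisson algebra and $B=A^{\otimes p}$. Gerstenhaber's insertion homotopy \cite{Ge} is natural. It shows that classes coming from $C^*(A,A)$ or from $C^*(B,B)$ are graded central. The class $\Delta^px$ is of the first kind. The class $x\otimes1\in\HH(1+q)$ is of the second kind, and we apply $\Delta^p$ to its commutators.
\end{proof}

We need two operators $\HH^k\to\HH^{k+1}$. For the first, let $\hbar^2=0$. Define a ring map $\partial_i+\hbar\partial_i'$ by sending to $\hbar$, instead of $0$, each generator $g_{ab}$ with $a<b$ that $\partial_i$ kills. This respects the relations, and the identities between face maps still hold on generators. Hence
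\[
\varrho=\tfrac12\sum_i(-1)^i\partial_i'
\]
anticommutes with $\partial$. Let $\sR$ be its dual. Up to sign it is half the Gerstenhaber bracket with $\Theta$, so it is a derivation. If no edge joins neighbouring vertices, only the two end terms of $\varrho$ remain, and they give the map $\rho$ of \cite[Section 5.2]{M1}.

For the second operator, add a vertex $0$ and let $\Gamma\mapsto\Gamma^\circ$ be the ring map
\[
g_{ij}\longmapsto g_{ij}+g_{j0}+g_{0i}.
\]
It is well defined because Arnold's relation can be written $(g_{ij}+g_{jk}+g_{ki})^2=0$. Let $\sB$ be dual to $\Gamma\mapsto\sum_{i=0}^n(-1)^{ni}\tau^i\Gamma^\circ$, where $\tau$ permutes $0,\dots,n$ cyclically. We shall see in Section~\ref{sec:mon} that this is a chain map.

Finally put $\A=\HH/(\Theta,\sR\Theta)$. By Turchin's theorem \cite{T1,T2}, taking the forests of a principal part identifies the first sheet of Vassiliev's spectral sequence over $\Q$ with the graded dual of $\A$.

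\subsection{Spaces of knots}

Let $X$ be $S^1=\R/\mathbb Z$ or $X_p$. Embeddings of $X_p$ lie in the slab $0\le t\le1$. They run from fixed points at the bottom to fixed points at the top, are vertical with unit speed near those points, and do not meet the boundary elsewhere. Thus $\K=\Emb(X_1)$. Open subsets $U\subset X$ always contain $\partial X$, and their embeddings (injective immersions) obey the same conditions.

A \emph{formal embedding} of $U$ is an embedding $K$ with a path of maps $\gamma_\lambda\colon U\to GL_3(\R)$, $0\le\lambda\le1$, such that $\gamma_0=1$, $\gamma_\lambda=1$ near $\partial X$, and $\gamma_1^{-1}K'$ has positive $t$-component. These form a space $\E(U)$. An embedding is \emph{monotone} if $t'>0$. With $\gamma=1$, the monotone embeddings form a subspace $\M(U)$. A height-preserving embedding of the ambient space acts on both spaces, conjugating $\gamma$ by its derivative.

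The space $\bK=\E(X_1)$ is the space of long knots modulo immersions, and $\bK\simeq\K\times\Omega^2S^2$ by \cite{Si}. The second factor consists of the formal structures on the straight line. The \emph{framing} of a formal knot is the self-linking number of $\gamma_1e_1$, where $e_1$ is the unit vector of the real $z$-axis. It is even for long knots and odd for closed ones, and together with the knot type it determines the component. We have $H_*(\Omega^2S^2)=\Q[\theta^{\pm1}]\otimes\Lambda(h)$, where $\theta$ has framing $2$ and $h$ is the Hopf loop.

We use three operations on families of knots.

\emph{Rotation} about the $t$-axis gives the Gramain operation $\rot$. Since rotating the identity of $S^2$ gives the Hopf map, we may take $h=\theta^{-1}\rot\theta$.

The \emph{Fox--Hatcher operation} closes a framed long knot in $S^3$, moves the base point once along it, and reopens the knot at each moment using the frame. Changing the framing by $f$ adds $\pm f\rot$. Unless stated otherwise we use framing $0$.

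For \emph{splicing}, fix $r$ upright solid cylinders at different heights. Let $M$ be the union of their exterior with a thin coaxial cylinder in each. Its interior is isotopic to the complement of $r$ horizontal circles. A compact family of formal long knots, scaled to fit into one of the cylinders, re-embeds the thin cylinder by $(z,s)\mapsto K(s)+\gamma_1(s)(z,0)$. The path $\gamma$, followed by a straight segment, joins the identity to the derivative of this map. Multiplying paths, we see that formal knots in $M$ are carried to formal knots. A \emph{pattern} is a formal long knot $P$ in $M$ of framing $0$. It gives an operation $P(c_1,\dots,c_r)$ on $H_*(\bK)$.

\subsection{The ordinary Kontsevich integral}

For a braid $\beta$ let $Z(\beta)$ be its Knizhnik--Zamolodchikov holonomy. Let $Z_{\rm as}(\beta)$ be the regularized holonomy with endpoints in the asymptotic zone $((\bullet\bullet)\bullet)\cdots$. If a diagram on several strands closes up to a circle, let $\cl$ denote the result, cut open at a base point. We use the following facts from \cite{Dr,LM1,LM2}; see also \cite{CDM}.
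\begin{itemize}
\item[(K1)] The framed Kontsevich integral $\mathcal Z$ of a closed knot is rational. On the unknot of framing $f$ it equals $\nu e^{f\Theta/2}$, for a series $\nu=1+\cdots$.
\item[(K2)] If the satellite of a framed knot $K$ by a braid $\beta$ on $p$ strands is a knot, its integral is $\cl(Z(\beta)\,\Delta^p\mathcal Z(K))$.
\item[(K3)] There is an invertible $F\in\HH^0(2)\otimes\C$ such that conjugation by $\prod_{l<p}(\Delta^lF\otimes1)$ makes $Z_{\rm as}(\beta)$ rational for all braids on $p$ strands.
\item[(K4)] Contract the first $p$ of $p+q$ real points by a factor $\eps$. The holonomy from the asymptotic zone to this configuration is, up to $O(\eps^{1/2})$, the product of an element of $\Delta^p\HH^0(1+q)$ and an element of $\HH^0(p)\otimes1$ that is polynomial in $\log\eps$, both with complex coefficients.
\end{itemize}

\section{The integral for monotone arcs}\label{sec:mon}

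\subsection{Forests with differential forms as coefficients}

Let $U\langle n\rangle$ be the set of $(s_1,\dots,s_n)\in U^n$ with a linear order on each set of coinciding points. It is a manifold with corners, and we call its components \emph{chambers}. Put
\[
W(U)=\bigoplus_n\big(\Omega_c^*(U\langle n\rangle;\C)\otimes G(n)\otimes\sgn\big)_{\mathfrak S_n}.
\]
The differential of $\alpha\otimes\Gamma$ is obtained by taking the boundary of $\alpha$ as a current. It consists of $\pm d\alpha\otimes\Gamma$ and the restrictions of $\alpha$ to the faces, with vertices of $\Gamma$ merged or deleted as before. The order of $\alpha\otimes\Gamma$ is $2m-n+\deg\alpha$.

By the Poincar\'e lemma, the inclusion of constants $W^0(X_p)\otimes\C\to W(X_p)$ is a quasi-isomorphism. Each argument below involves a bounded number of vertices, and we tacitly truncate $W$ at such a bound. Let $\D(U)$ be its continuous dual, a complex of currents.

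Cutting $X$ at a point subdivides the chambers. The new faces cancel in pairs, so restriction of forms is a chain map, for instance $\cut\colon W(S^1)\to W(X_1)$. Dually, currents can be glued, which gives the product and $\cl$. Likewise a chamber of $p$ copies of $U$ is subdivided by shuffles into chambers of $U$, which gives $\Delta^p$.

For $\Gamma\in G(n)$, place $ds_0\otimes\Gamma^\circ$ on the chamber of $S^1$ where $0,1,\dots,n$ are in cyclic order. Denote the resulting map $W^0(X_1)\to W(S^1)$ by $w\mapsto w^\circ$.

\begin{lemma}\label{lem:circle}
This is a chain map, and $\cut w^\circ$ is homologous to $w$ for every weight system $w$. The map $\cl$ does not depend on the base point.
\end{lemma}

\begin{proof}
Merging $i$ with $0$ sends $g_{ij}^\circ$ to $0$. The two faces adjacent to the vertex $0$ therefore reproduce $\partial_0$ and $\partial_n$, and the others reproduce the inner faces.

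After cutting, $s_0$ is a function with values in $[0,1]$. The boundary of $s_0\otimes\Gamma^\circ$ consists of $ds_0\otimes\Gamma^\circ$, of $s_0\otimes(\partial\Gamma)^\circ$, and of the face $s_0=1$, which is $\Gamma$. The other end faces cancel in pairs or have $s_0=0$. This is the required homotopy. The last assertion follows, because $w^\circ$ is invariant under rotations of $S^1$.
\end{proof}

Let $\iota$ be contraction with $\sum\partial/\partial s_i$. It is a chain map on invariant forms, and $w\mapsto\cut\iota w^\circ$ is the map that defines $\sB$.

\subsection{The integration map}

Let $Y$ be a smooth simplex in $\M(U)$, and let $(z_i,t_i)$ be the image of $s_i$. Set
\[
\omega_{ij}=\frac{d\log(z_i-z_j)}{2\pi\sqrt{-1}},\qquad
\eta_{ij}=\delta(t_i-t_j)\,d(t_i-t_j)\wedge\omega_{ij},\qquad
\eta_\Gamma=\prod_{e\in\Gamma}\eta_e ,
\]
where $\delta$ is Dirac's distribution and $\Gamma$ is a forest. Define $I(Y)\in\D(U)$ by
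\begin{equation}\label{eq:I}
\langle\alpha\otimes\Gamma,I(Y)\rangle=\int_{Y\times U\langle n\rangle}\alpha\wedge\eta_\Gamma .
\end{equation}
This means that we integrate $\pm\alpha\wedge\bigwedge\omega_e$ over the locus, in the open chambers, where all edges are horizontal. For chord diagrams this is Kontsevich's integrand. When one tree has three vertices it is Mortier's.

\begin{lemma}\label{lem:stokes}
Formula \eqref{eq:I} defines a chain map $I\colon C_*\M(U)\to\D(U)$ that commutes with restriction to open subsets.
\end{lemma}

\begin{proof}
Arnold's relation holds for the $\eta_{ij}$, because it holds for the $\omega_{ij}$ and $d(t_i-t_j)\wedge d(t_j-t_k)$ is cyclically symmetric.

The heights $t_i$ are local coordinates on a chamber. In these coordinates the closure of the locus is locally the product of $Y$ with a polyhedral cone. Two vertices of one tree are distinct points at the same height, so by monotonicity they stay apart on the support of $\alpha$. The integrand is therefore smooth up to the boundary, and Stokes' theorem applies.

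Apart from $\partial Y$ there are two kinds of facets. On the first, two trees reach the same height and touch. If they touch at one point, we obtain the locus of the merged forest. If they touch at several points, the merged graph has a cycle. The forms $d(z_i-z_j)$ along it sum to zero, so the integrand vanishes, as does the graph in $G$. On the second kind, a tree reaches the top or the bottom of the slab. If it has an edge, that edge joins fixed points and $\omega_e=0$. If not, an isolated vertex is deleted. These are the terms of the differential of $W(U)$.
\end{proof}

\section{The integral for arbitrary knots}\label{sec:all}

\subsection{Straightening a cycle}

An \emph{$n$-cover} $\U$ of $X$ is a finite family of open sets $U_a$ such that any $n$ points lie in one of them. We require each $U_a$ to be the complement of finitely many closed intervals or points, called gaps, with at least one in every component of $X$. For example, $n+1$ disjoint sets of gaps give an $n$-cover. Write $U_A=\bigcap_{a\in A}U_a$. For a presheaf of complexes $\mathcal F$, let $\check C(\mathcal F)=\bigoplus_{A\neq\emptyset}\mathcal F(U_A)$ be the total \v Cech complex, with differential $D$. We always take $n$ at least as large as the number of vertices.

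\begin{lemma}\label{lem:zigzag}
The two backward arrows in
\begin{equation}\label{eq:zigzag}
C_*\E(X)\longrightarrow\check C(C_*\E)\longleftarrow\check C(C_*\M)\xrightarrow{\ I\ }\check C(\D)\longleftarrow\D(X)
\end{equation}
are quasi-isomorphisms.
\end{lemma}

\begin{proof}
Each $U_A$ is a union of arcs, none of which contains two points of $\partial X$. Shrink each arc to its boundary point if it has one, and to an interior point otherwise. At an interior point, the upward vectors form a contractible space, and so do the admissible pairs $(K',\gamma)$. Hence $\M(U_A)$ and $\E(U_A)$ are both weakly equivalent to the configuration space of these interior points. The same holds for embeddings confined to an open region.

The sets $U_a\langle l\rangle$ cover $X\langle l\rangle$ for $l\le n$. Filter by the number $l$ of vertices. On each graded piece, a partition of unity contracts the augmented \v Cech complex, both for $W$ and for $\D$.
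\end{proof}

We define $Z\colon H_*(\E(X))\to H_*(\D(X))$ by \eqref{eq:zigzag}. It is independent of the cover, as one sees by comparing two covers with their union. For $X=X_p$ it takes values in $\HH(p)\otimes\C$. For closed knots we define $Z^\circ(c)\in\HH\otimes\C$ by $\langle w,Z^\circ(c)\rangle=\langle w^\circ,Z(c)\rangle$.

Concretely, a \emph{straightening} of a cycle $c$ is a cycle $\tilde c\in\check C(C_*\M)$ homologous to the image of $c$ in $\check C(C_*\E)$. A cycle $w\in W(X)$ lifts to a \v Cech cycle $\tilde w\in\bigoplus W(U_A)$, and
\[
\langle w,Z(c)\rangle=\langle\tilde w,I(\tilde c)\rangle .
\]
This is a finite sum of integrals of smooth forms over compact domains. After shrinking the cover slightly, we may assume that the finitely many simplices involved extend to the closures of the $U_A$. The estimates below are uniform for this reason.

\subsection{First functorial properties}

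The parallel $c^{(p)}$ of a family in $\bK$ consists of the curves $K+l\eps\gamma_1e_1$, $1\le l\le p$, with the same $\gamma$ and with $\eps$ small. Note that horizontal dilations do not change $Z$.

\begin{lemma}\label{lem:func}
\begin{itemize}
\item[(a)] On a braid, $Z$ is the Knizhnik--Zamolodchikov holonomy.
\item[(b)] For stacked families, $Z(c_1c_2)=Z(c_1)Z(c_2)$.
\item[(c)] $Z(c^{(p)})=\Delta^pZ(c)$.
\item[(d)] If $c$ is contracted horizontally by $\eps$ and fixed vertical strands are added beside it, the integral is $Z(c)\otimes1+O(\eps)$.
\item[(e)] Suppose that a family can be modified independently on $N$ disjoint closed arcs of $S^1$. Let $c_J$ be the result of the modifications in $J\subset\{1,\dots,N\}$. Then $\sum_J(-1)^{|J|}Z(c_J)$ vanishes on cycles with fewer than $N$ vertices.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A braid is its own straightening.

(b) Use a cover $U_a=U_a^1\cup U_a^2$ with disjoint gaps. The cup product $\tilde c_1\smile\tilde c_2$ straightens $c_1c_2$. No horizontal edge joins the two slabs, so $I(\tilde c_1\smile\tilde c_2)=I(\tilde c_1)\smile I(\tilde c_2)$ by Fubini's theorem.

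(c) For small $\eps$ the parallel of a straightening is a straightening of the parallel. It consists of horizontal translates $K+l\eps$, so the domains of integration do not depend on $\eps$. On a component where an edge $e$ joins two copies of one point, $\omega_e=0$. On the other components each $\omega_e$ converges uniformly to the form of the projected edge. If two vertices of a tree have the same projection, the limit has a cycle and vanishes. What remains is the sum over shuffles that defines $\Delta^p$.

(d) Contract a straightening of $c$. Edges between added strands contribute $0$, and edges from $c$ to an added strand contribute $O(\eps)$.

(e) Use the $N$ arcs as gaps. The alternating sum then restricts to zero on every $U_a$.
\end{proof}

\subsection{Closing up}

Fix a convex curve $K_0$ in the plane $\operatorname{Im}z=0$ that contains the segments $\{0\}\times[-1,2]$ and $\{3\}\times[-1,2]$. Give it a formal structure of framing $1$ which is monotone on the first segment. Its \emph{outer arc} is the complement of $\{0\}\times(0,1)$. Let $L$ be a family in $\E(X_p)$ whose permutation is cyclic. Contract it horizontally and attach the $p$ parallels of the outer arc. This gives a family $\Cl(L)$ of closed formal knots. Put $u=Z^\circ(K_0)$.

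\begin{proposition}\label{prop:close}
For every cycle $w\in W(S^1)$,
\[
\langle w,Z(\Cl L)\rangle=\langle\cut w,\cl(Z(L)\,\Delta^pu)\rangle .
\]
In particular $Z^\circ(\Cl L)=\cl(Z(L)\,\Delta^pu)$.
\end{proposition}

\begin{proof}
Straighten the outer arc inside a thin neighbourhood of itself. Translate the part of this neighbourhood around the second segment by $R^{\chi(t)}-1$ in the real direction. Here $\chi$ is a bump function, equal to $1$ near $[0,1]$ and supported in $(-1,2)$. Let $x_R$ be the \v Cech cochain obtained by applying \eqref{eq:I} to the translated straightening.

Each form $\omega_e$ in $x_R$ is $O(\log R)$. The proof of Lemma~\ref{lem:stokes} applies, except on facets where an edge joins an end of the arc to the translated part. The form of that edge is $O(1/R)$. Hence $Dx_R\to0$ as $R\to\infty$.

Let $\tilde L$ straighten $L$, and write $I(\tilde L)=y_0+Dy_1$ with $y_0$ a cycle of $\D(X_p)$. The cup product of $\tilde L$, contracted by $\eps$, with the parallel of the outer straightening is a straightening of $\Cl L$. An edge between the two parts has form $O(1/R)$, uniformly in $\eps$. Letting $\eps\to0$ as in Lemma~\ref{lem:func}(c), and using $Dx_R\to0$ to discard $Dy_1$, we get
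\[
\langle w,Z(\Cl L)\rangle=\lim_{R\to\infty}\langle\tilde w,y_0\smile\Delta^px_R\rangle=\lim_{R\to\infty}\langle\tilde v,x_R\rangle .
\]
Here $\tilde v$ lifts the cycle $v\in W(X_1)$ defined by $\langle v,x\rangle=\langle\cut w,\cl(y_0\,\Delta^px)\rangle$. Since $Dx_R\to0$, the last limit depends only on the homology class of $v$. To find it, apply the same formula with $L$ a single vertical strand. By Lemma~\ref{lem:circle} every class $v$ occurs in this case, and the limit is $\langle v,u\rangle$.
\end{proof}

\begin{proposition}\label{prop:zero}
We have $u=\nu e^{\Theta/2}$, and $Z(K)=\nu^{-1}\mathcal Z(K)$ for every formal long knot $K$, where $\mathcal Z$ is evaluated with the framing of $K$. In particular $Z(\theta)=e^\Theta$.
\end{proposition}

\begin{proof}
Let $b$ be the positive generator of the braid group on two strands. Since $K_0$ has framing $1$, the knot $\Cl(b^l)$ is the $(2,l+2)$ torus knot with framing $l+4$. So $\Cl(b^{-3})$ is isotopic to $K_0$, and
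\[
u=\cl(Z(b^{-3})\,\Delta^2u).
\]
By (K1) and (K2), $\nu e^{\Theta/2}$ satisfies the same equation, and both series start with $1$. The lowest term of their difference is thus fixed by the connected doubling of diagrams. In positive degree the eigenvalues of this operation are $2^l$, where $l\ge1$ is a number of legs \cite{BN,BLT}. Hence the difference is zero.

The two descriptions $\Cl(b^{-1})$ and $\Cl(\theta)$ of the unknot of framing $3$ now give $Z(\theta)=e^\Theta$. For any $K$, Alexander's theorem gives an isotopy from $\Cl(K\theta^j)$ to some $\Cl(\beta)$. Proposition~\ref{prop:close} and (K2) finish the proof.
\end{proof}

\section{Evaluation and rationality}\label{sec:eval}

\begin{theorem}\label{thm:main}
The ring homomorphism $Z\colon H_*(\bK;\Q)\to\HH\otimes\C$ has the following properties.
\begin{itemize}
\item[(a)] $Z(\rot c)=\pm\sR Z(c)$.
\item[(b)] If $c$ has framing $0$, the Fox--Hatcher class of its image in $\K$ has a lift $\fh c\in H_*(\bK;\Q)$ of framing $0$ with
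\[
Z(\fh c)=\pm\,\nu^{-1}\,\sB\big(\nu Z(c)\big).
\]
\item[(c)] For every pattern $P$ there is a multilinear operator $\mathsf P$ on $\HH$, defined over $\Q$, such that
\[
Z(P(c_1,\dots,c_r))=\mathsf P(Z(c_1),\dots,Z(c_r)).
\]
In each degree, $\mathsf P$ is an integer combination of the operators \eqref{eq:braided} below, multiplied by $u^{-1}$.
\item[(d)] These formulas and Proposition~\ref{prop:zero} determine $Z$. All values of $Z$ are rational.
\end{itemize}
Consequently $Z$ descends to classes $\hat Z^k\in H^k(\K;\A^k)$ with rational coefficients, and $\hat Z^0$ is the Kontsevich integral.
\end{theorem}

The last sentence follows from the rest. Indeed $Z(\theta)=e^\Theta$, and $Z(h)=\pm\sR\Theta$ by (a). In $\A$ these become $1$ and $0$. We prove the four parts in turn.

\subsection{The Gramain operation}

Rotation preserves $\M(U)$, so it carries straightenings to straightenings. Extend $\varrho$ to $W(U)$ by restricting the form to the $i$-th face in the $i$-th term. It is still a chain map. It suffices to find a homotopy, natural in $U$, between $I\circ\rot$ and $\pm\varrho^*\circ I$.

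Put $\varsigma_{ij}=\frac12\sgn(t_j-t_i)$. Multiplying $z$ by $e^{2\pi\sqrt{-1}\phi}$ adds $d\phi$ to each $\omega_{ij}$. It therefore adds $d\phi\wedge d\xi_\Gamma$ to $\eta_\Gamma$ on the open chambers, where
\begin{equation}\label{eq:xi}
\xi_\Gamma=\sum_{e\in\Gamma}\varsigma_e\,\eta_{\Gamma\setminus e}.
\end{equation}
This respects Arnold's relation, since $(\varsigma_{ij}+\varsigma_{ki})\eta_{jk}=0$. We claim that the boundary value of $\xi_\Gamma$ on the $i$-th face is $\xi_{\partial_i\Gamma}+\frac12\eta_{\partial_i'\Gamma}$.

This is clear when the merging vertices lie in different trees, or when an isolated vertex reaches an end. If an edge $g_{ab}$ with $a<b$ collapses or reaches an end, then $\eta_{ab}$ has boundary value $0$ and $\varsigma_{ab}$ has boundary value $\frac12$. This agrees with the definition of $\partial_i'$.

In the remaining case, $i$ and $i+1$ are joined by a path of length at least $2$, and the claimed value is $0$. Orient the edges along the path. Only these edges $e$ contribute to \eqref{eq:xi} near the face, and $\varsigma_e=\varsigma_{i,i+1}=\frac12$ on the support of $\eta_{\Gamma\setminus e}$. On the face the path closes up to a cycle. The sum of the forests obtained by removing one edge from an oriented cycle vanishes in $G$, by Arnold's relation and induction on the length. This proves the claim.

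By Stokes' theorem, integration of $\alpha\wedge\xi_\Gamma$ is the required homotopy. This proves (a).

\subsection{The Fox--Hatcher operation}

Let $\rep$ be the operation on $H_*(\E(S^1))$ given by the shifts $s\mapsto s+\phi$ of the parameter.

\begin{lemma}\label{lem:rep}
For $c\in H_*(\bK)$ we have $Z^\circ(\rep\Cl c)=\pm\sB(Z(c)u)$.
\end{lemma}

\begin{proof}
For large $N$, consider the covers $U_a^+=S^1\setminus\{a/N\}$ and $U_a=S^1\setminus[(a-1)/N,a/N]$. Let $\mathcal F$ be $C_*\E$, $C_*\M$ or $\D$. Sweeping over $0\le\phi\le1/N$ gives a homotopy $\mathcal F(U_A^+)\to\mathcal F(U_A)$ between restriction and the shift by $1/N$. On $\D$ it is dual to the integral of the shifts of $\iota$. A change of variables in \eqref{eq:I} shows that $I$ commutes with these homotopies.

The shift by $1/N$ also induces an automorphism $T$ of the \v Cech complex of $\U^+$. Add to the sweeping homotopy the usual homotopy between two refinement maps. We get a homotopy $H$ between the restriction from $\U^+$ to $\U$ and its composite with $T$. Since $T^N=1$, the sum $\sum_{l<N}HT^l$ is a chain map, natural in $\mathcal F$. The refinement homotopy vanishes on elements coming from $\mathcal F(S^1)$, so on these the sum is the sweep over the whole circle.

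Following it through \eqref{eq:zigzag} gives $\langle w^\circ,Z(\rep c')\rangle=\pm\langle\iota w^\circ,Z(c')\rangle$ for all $c'$. Take $c'=\Cl c$ and apply Proposition~\ref{prop:close}.
\end{proof}

Let $\Phi\colon S^1\times\bK\to\E(S^1)$ be the closure with the outer arc rotated about the $t$-axis. Let $c$ be a class in one component of framing $0$. Lift its Fox--Hatcher family to $\bK$, extending the given family, and call the resulting class $c'$.

\begin{lemma}\label{lem:fh}
For each $j$ there is $q_j\in\Q$ such that, with $f=2j+1$,
\[
\rep\Cl(c\theta^j)=\Cl\big((c'+q_jhc\pm f\rot c)\,\theta^j\big)\pm f\,\Phi(S^1\times c\theta^j).
\]
\end{lemma}

\begin{proof}
We first show that $\Phi$ is a homology equivalence. The space $\E(S^1)$ is equivalent to its subspace of knots that are standard near the base point. If we forget $\gamma$, this subspace fibres over $\K$ by opening at the base point. The fibre is the knot complement, which records the position of infinity \cite{BC}. On fibres, $\Phi$ is the inclusion of a meridian, hence a homology equivalence. Restoring $\gamma$ amounts to pulling back the path fibration of $\Omega S^2$. Its monodromy acts on $\Omega^2S^2$ by translations and preserves the framing, so it is trivial. The Serre spectral sequence gives the assertion.

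The cohomology ring of a component of $\E(S^1)$ is therefore generated by classes from $\K$ and by two classes of dimension $1$, dual to the circle factor and to $h$. The families $\rep\Cl(c\theta^j)$ and $\Cl((c'\pm f\rot c)\theta^j)$ start from the same family, and both project to the Fox--Hatcher family with framing $f$. Their difference is thus a combination of $\Cl(hc\theta^j)$ and $\Phi(S^1\times c\theta^j)$, with coefficients given by the two classes of dimension $1$.

It remains to find the second coefficient. A knot complement in $S^3$ has a map to $S^1$ of degree $1$ on meridians, unique up to rotation and a contractible choice. Take the ratio of its values at infinity and at the framed push-off of the base point. This circle-valued function is null-homotopic on closures and has degree $\pm1$ on the circle factor of $\Phi$. During reparametrization, infinity stays fixed and the push-off follows the framed longitude. So the degree is $\pm f$.
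\end{proof}

Apply $Z^\circ$ to Lemma~\ref{lem:fh} and divide by $Z(\theta^j)u=\nu e^{f\Theta/2}$. By Lemma~\ref{lem:func}(e), applied to insertions of $\theta$, the term $Z^\circ(\Phi(S^1\times c\theta^j))$ is polynomial in $j\ge0$ in each degree. We obtain
\[
\pm\,\nu^{-1}e^{-f\Theta/2}\,\sB\big(\nu e^{f\Theta/2}Z(c)\big)=Z(c')+q_jZ(hc)+f\,Q(f),
\]
where $Q$ is polynomial in each degree. If $Z(hc)\ne0$, this forces $q_j=q(f)$ for a polynomial $q$. Its coefficients are rational because the $q_j$ are. If $Z(hc)=0$, put $q=0$. In both cases we have an identity between polynomials in $f$. Setting $f=0$ proves (b), with $\fh c=c'+q(0)hc$.

\subsection{Splicing}

By Proposition~\ref{prop:close} it is enough to compute $Z^\circ(P(c_1,\dots,c_r))$ for a closed formal knot $P$ in $M$. Regard $M$ as the complement of $r$ horizontal circles, and make $P$ transverse to the flat discs that they bound. We use induction on the number of downward crossings of these discs.

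Suppose first that there are none. Shrink each disc, with the strands through it, into a small ball. Apply Alexander's braiding procedure to the remaining arcs, around the axis of $K_0$. Its triangles miss the small balls by general position. After a further isotopy the strands through each disc are the leftmost ones. The spliced family is then $\Cl L$ with
\[
L=\beta_0\,(c_1^{(p_1)}\otimes1)\,\beta_1\cdots(c_r^{(p_r)}\otimes1)\,\beta_r\,(\theta^j\otimes1),
\]
where the $\beta_i$ are braids on $p$ strands and $\theta^j$ adjusts the framing.

Move all endpoints to the asymptotic zone. By Lemma~\ref{lem:func}(c,d), the factor of $c_i$ is the conjugate of $\Delta^{p_i}Z(c_i)\otimes1+O(\eps)$ by the holonomy in (K4). It does not depend on $\eps$, and by Lemma~\ref{lem:central} its limit is $\Delta^{p_i}Z(c_i)\otimes1$. By Lemmas~\ref{lem:central} and~\ref{lem:circle}, the expression $\cl(x\,\Delta^pu)$ is unchanged when $x$ is conjugated by an element of order $0$. Hence
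\begin{equation}\label{eq:braided}
Z^\circ(\Cl L)=e^{j\Theta}\cl\Big(Z_{\rm as}(\beta_0)\prod_{i=1}^r\big[(\Delta^{p_i}Z(c_i)\otimes1)\,Z_{\rm as}(\beta_i)\big]\,\Delta^pu\Big).
\end{equation}

Now conjugate by the element in (K3). Its factor $\Delta^lF\otimes1$ is supported on the first $p_i$ strands if $l<p_i$, and lies in the image of $\Delta^{p_i}$ otherwise. By Lemma~\ref{lem:central} it commutes with $\Delta^{p_i}x\otimes1$ for every $x$. So the conjugation only replaces each $Z_{\rm as}(\beta_i)$ by a rational series. As $u$ is rational, \eqref{eq:braided} is a rational multilinear function of the $Z(c_i)$.

Suppose next that there is a downward crossing. Slide it to the rim of its disc, so that $P$ runs along the rim at a small distance. Just after the crossing, choose $N$ disjoint arcs. On each of them allow one extra turn around the rim, crossing the disc upward. These changes are $C^1$-small, so the same $\gamma$ serves for all of them. The isotopy class of the result depends only on the number $l$ of turns; call it $P_l$. For $l\ge1$ the first turn cancels the downward crossing. Lemma~\ref{lem:func}(e) gives
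\[
Z^\circ(P(c_1,\dots,c_r))=\sum_{l=1}^N(-1)^{l-1}\binom Nl Z^\circ(P_l(c_1,\dots,c_r))
\]
in all degrees $m$ with $2m+1<N$. This completes the induction and proves (c).

\subsection{Generating the homology}

Let $E_K$ be the exterior of $K$. We use the following results of Hatcher and Budney \cite{Ha}, \cite[Sections 2 and 3]{Bu2}. The component of $K$ in $\K$ is aspherical, with fundamental group $\Pi(K)=\pi_0\operatorname{Diff}(E_K,\partial E_K)$, and it is contractible for the unknot. The Gramain and Fox--Hatcher loops are the two Dehn twists along the boundary torus. Let $V$ be the piece of the JSJ decomposition that meets the boundary, and let $E_{K_1},\dots,E_{K_r}$ be the components of its complement. Then $\Pi(K)$ has a subgroup of finite index of the form $\Pi_V\times\prod\Pi(K_i)$. If $K$ is prime, $\Pi_V$ is generated by boundary twists. Otherwise $V$ is the product of a circle and a disc with $r$ holes, and $\Pi_V$ is the pure braid group acting on that disc.

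The homology of a pure braid group is spanned by classes of abelian subgroups generated by twists along disjoint curves \cite{Co}. In $V$ these are twists along disjoint vertical tori. A subgroup of finite index surjects on rational homology. By induction, $H_*(\Pi(K))$ is therefore spanned by classes coming from the groups of twists along systems of disjoint incompressible tori.

Each such class is obtained from points by our three operations, as we see by induction on the system. If the system contains the boundary torus, its two twists contribute rotation and the Fox--Hatcher operation. If it does not, its outermost tori bound disjoint knot exteriors. They exhibit $K$ as a splice \cite{Bu1}, and on fundamental groups the splicing map extends diffeomorphisms of these exteriors by the identity. By asphericity, agreement on fundamental groups gives agreement on homology.

Perform the same operations in $\bK$, starting from points of framing $0$. By (K1), Proposition~\ref{prop:zero} and parts (a)--(c), the integral of every resulting class is determined and rational. These classes span $H_*(\K)$ after projection, so they generate $H_*(\bK)$ as a module over $\Q[\theta^{\pm1}]\otimes\Lambda(h)$. Since $Z(\theta)$ and $Z(h)$ are rational, (d) follows. \qed

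\begin{remark}
Let $w=2g_{13}g_{24}g_{25}+g_{14}g_{25}g_{35}$, a weight system of order $1$ (see the appendix). Then $\varrho w=-g_{13}g_{24}$ modulo forests with isolated vertices. Up to a common sign, $\sB^*w$ takes the values $0$, $2$, $-2$, $-6$ on diagrams of three chords with $0$, $1$, $2$, $3$ crossings. So $\langle w,\hat Z^1\rangle$ equals $\pm v_2(K)$ on the Gramain loop and $\pm6v_3(K)$ on the Fox--Hatcher loop, where $v_2$ and $v_3$ are the standard invariants equal to $1$ on the positive trefoil. These are the values given in \cite{KS} for Sakai's cocycle.
\end{remark}

\section{Relation to Vassiliev classes}\label{sec:vass}

\begin{theorem}\label{thm:vass}
Let $k\ge0$. For every linear form $w$ on the degree $m$ part of $\A^k$, the class $\langle w,\hat Z^k\rangle$ is a Vassiliev class of degree at most $m$. If $\alpha\in H^k(\K;\C)$ is a Vassiliev class of degree $m$ whose principal part has weight system $w$, then $\alpha-\langle w,\hat Z^k\rangle$ has degree at most $m-1$.
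\end{theorem}

\begin{proof}
Identify the interiors of $X=X_1$ and of the slab with $\R$ and $\R^3$. Vassiliev's resolution \cite{Va} attaches to each singular long curve the simplex spanned by its double points (edges) and the zeros of its derivative (stars). Its closed subset $\sigma_m$ is the union of the faces whose conditions have codimension at most $3m$. The cells of $\sigma_m\setminus\sigma_{m-1}$ are graphs with stars. Killing the cells that contain a star or a cycle, together with their boundaries, leaves the normalized complex of forests. This projection sends a principal part to its weight system.

Take a $2m$-cover whose gaps are disjoint intervals. For $U=U_A$ or $U=X$, define $\sigma_m(U)$ using only edges and stars in the closure $\bar U$. Let $V_m(U)$ be its complex of Borel--Moore chains; in infinite dimensions this means ambient cochains with support in $\sigma_m(U)$. We grade it so that Alexander duality gives a natural map of degree zero to $C^*\Emb(U)$. Vassiliev classes of degree at most $m$ are the images of $H^*(V_m(X))$, together with the constants. A face of $\sigma_m$ involves at most $2m$ points, so the $\sigma_m(U_a)$ cover $\sigma_m$. By Mayer--Vietoris, $V_m(X)$ is quasi-isomorphic to the \v Cech complex $\bigoplus_AV_m(U_A)$.

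\emph{The local computation.} Let $U=U_A$, and let $T$ contain one point from each bounded component of $\bar U$. Filter $V_j(U)/V_{j-1}(U)$ by the number of vertices. The space of $l$ distinct points in a closed segment has no Borel--Moore homology for $l\ge2$, and that of a point for $l=1$. For a closed ray it has none for $l\ge1$. We may therefore restrict to graphs with vertices in $T$. The homology of the complex of connected graphs on a fixed set is spanned by trees \cite{Va,T2}. Hence $V_j(U)/V_{j-1}(U)$ has cohomology only in dimension $2j$, spanned by forests with stars.

Such a generator is defined by $j$ independent subspaces of codimension $3$. Their complement is equivalent to $(S^2)^j$, and the generator is dual to the product of the $j$ classes of these spheres. We orient the cells accordingly. On $\E(U)$ the class of an edge is $g_{ab}$. The class of a star vanishes, because the tangent direction is null-homotopic there.

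Let $N_j(U)\subset W(U)$ be spanned by forests with $j$ edges and no isolated vertices. The same filtration shows that its cohomology is the degree $j$ part of $G(T)$, placed in dimension $2j$. Since $\eta_\Gamma$ represents the class $\Gamma$, the map $\bigoplus_jN_j(U)\to C^*\M(U)$ dual to $I$ is a quasi-isomorphism.

\emph{Gluing.} As $V_m(U)$ has no cohomology above dimension $2m$, truncation gives a natural zigzag
\[
V_m(U)\simeq\tau_{\le2m}V_m(U)\longrightarrow\tau_{\le2m}C^*\E(U)\simeq\bigoplus_{j\le m}N_j(U).
\]
Pass to \v Cech complexes. A cycle in $V_m(X)$ that defines $\alpha$ is sent to the class of a weight system $w'=\sum_{j\le m}w_j$. By construction, $\alpha$ and $w'$ define the same functional on the homology of $\check C(C_*\M)$. In particular $\alpha$ pulls back to $\langle w',Z\rangle$ on $\bK$.

We claim that $w_m$ is homologous to $w$. By the local computation, the zigzag acts in dimension $2m$ by the projection onto forests without stars. So $w_m$, lifted to the \v Cech complex using forms, and $w$, lifted using cells, have the same class with coefficients in $G(T)$. Forms and cells both map to the complex of compactly supported currents on slightly larger arcs, in which a current on a face is identified with its image in the smaller chamber. This complex has partitions of unity and an augmentation to $G(T)$. Hence the class of a weight system does not depend on which kind of lift is used, and the claim follows.

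\emph{The lower terms.} Carry out the construction with a cover adapted to stacking, as in Lemma~\ref{lem:func}(b). By the local computation, any $x\in\HH$ is represented in degrees at most $m$ by $I(\tilde c)$ for some complex \v Cech cycle $\tilde c$ of monotone arcs. Stack $\tilde c$ with a straightening of $\theta-1$ or of $h$. After forgetting $\gamma$ the result is a boundary, so $\alpha$ vanishes on it. By Fubini's theorem,
\[
\langle w',(e^\Theta-1)x\rangle=0=\langle w',(\sR\Theta)x\rangle .
\]
Thus $w'$ vanishes on the homogeneous ideal $(\Theta,\sR\Theta)$, and so does each $w_j$. As $\bK\to\K$ has a section, we conclude that
\begin{equation}\label{eq:triangular}
\alpha=\langle w,\hat Z^k\rangle+\sum_{j<m}\langle w_j,\hat Z^k\rangle\quad\text{in }H^k(\K;\C).
\end{equation}

Now argue by induction on $m$. The last sum in \eqref{eq:triangular} has degree less than $m$, which is the second assertion. By Turchin's theorem every $w$ is the weight system of an element of the first sheet. The spectral sequence degenerates at that sheet over $\Q$ \cite{Mo}, so this element is a principal part of some $\alpha$. Then \eqref{eq:triangular} gives the first assertion.
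\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:vass} shows that $\hat Z$ produces all Vassiliev classes. We have not shown that distinct weight systems produce distinct classes.

\begin{question}
Is $\langle w,\hat Z^1\rangle$ non-zero in $H^1(\K;\Q)$ for every non-zero linear form $w$ of finite degree on $\A^1$?
\end{question}

By Theorem~\ref{thm:main} this is now a question about diagrams. It asks whether the splicing operators, applied to the elements $\sR Z(K)$ and $\nu^{-1}\sB(\nu Z(K))$, span $\A^1$ in each degree.

Our integral and Mortier's have the same integrand, but we have not compared them on general loops of Morse knots. The appendix shows that a power of the hump is not a sufficient correction.

\begin{problem}
Express $\hat Z^1$ on a loop of Morse knots in terms of Mortier's improper integral and the winding numbers of the tangent vectors at the critical points.
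\end{problem}

\appendix
\section{Appendix: The rotating hump}

Let $Z^1_{\rm M}$ be the integral of \cite[Section 3]{M1} on paths of Morse knots. Let $\hat Z^1_{\rm M}$ be its proposed extension to $\K$. On a Morse loop with $2l$ critical points, it is $Z^1_{\rm M}$ divided by the $l$-th power of the uncorrected Kontsevich integral of the hump $\infty$. The hump is the Morse unknot with two critical points.

\begin{proposition}\label{prop:hump}
The loop $\rot(\infty)$ is contractible in $\K$, but $\hat Z^1_{\rm M}(\rot\infty)\ne0$ in degree $3$.
\end{proposition}

\begin{proof}
The loop is contractible because the hump is isotopic to the axis, which rotation fixes.

Let $\Gamma_1=g_{13}g_{24}g_{25}$ and $\Gamma_2=g_{14}g_{25}g_{35}$. Arnold's relation gives
\begin{align*}
\partial\Gamma_1&=-g_{12}g_{13}g_{14}+g_{12}g_{23}g_{24}-g_{13}g_{23}g_{24}=g_{13}g_{14}g_{24},\\
\partial\Gamma_2&=-g_{13}g_{14}g_{24}-g_{13}g_{24}g_{34}+g_{14}g_{24}g_{34}=-2g_{13}g_{14}g_{24}.
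\end{align*}
So $w=2\Gamma_1+\Gamma_2$ is a cycle. The coefficient of a diagram $\Gamma$ in $Z^1_{\rm M}$ is $\int\eta_\Gamma$, up to a sign depending only on $\Gamma$. With these signs, $w$ is a weight system in Mortier's sense. Indeed, it satisfies his $1$T and $2$T relations because no edge joins neighbours. His remaining relations in degree $3$ say that the integrands cancel where the ordinary chord meets the other tree \cite[Appendix A]{M1}, and this is the equation $\partial w=0$.

Let $K$ be a Morse knot. By \eqref{eq:xi}, the value of $\Gamma$ on $\rot K$ is $\sum_e\int d\varsigma_e\wedge\eta_{\Gamma\setminus e}$, integrated over $s_1<\dots<s_5$. The term in which $e$ is the ordinary chord vanishes, because the two remaining forms $\omega$ depend on a single height. In the other terms, removing $e$ and its leaf leaves the diagram $g_{13}g_{24}$ on points $p_1<\dots<p_4$.

Fix these points. Let $\epsilon_i$ be the sign of $t'(p_i)$, and let $\kappa$ be the sign of $t(p_1)-t(p_2)$. Integrating over the leaf $s_a$ gives $(-1)^{a-1}$ times the variation of $\varsigma_e$ on its interval:
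\[
\begin{array}{c|cc|cc}
 &\Gamma_1,\ a=4&\Gamma_1,\ a=5&\Gamma_2,\ a=2&\Gamma_2,\ a=3\\ \hline
\text{interval}&(p_3,p_4)&(p_4,+\infty)&(p_1,p_2)&(p_2,p_3)\\
\text{value}&\frac12(\epsilon_4+\kappa)&\frac12(1-\epsilon_4)&-\frac12(\epsilon_2+\kappa)&\frac12(\epsilon_2-\kappa)
\end{array}
\]
The total for $w$ is $(1+\kappa)-\kappa=1$. Therefore
\[
\langle w,Z^1_{\rm M}(\rot K)\rangle=\pm\int\eta_{13}\wedge\eta_{24}.
\]
This is the coefficient of the crossed diagram in the \emph{uncorrected} Kontsevich integral of $K$. For the hump it is $\pm\frac1{24}$ \cite{CDM}. Dividing by the integral of the hump does not change the degree $3$ part, since that integral has no term of degree $1$ and $Z^1_{\rm M}$ has none below degree $2$.
\end{proof}

The construction in \cite[Section 4.2]{M1} uses that the integral does not depend on the path along which a hump is slid. Two such paths can differ by a full turn of the hump, and the proposition shows that this turn contributes. The cocycle on the space of Morse knots is not affected.

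\end{document}
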